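\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dl}{\triangleleft}
\newcommand{\dr}{\triangleright}

\begin{document}

\title{A Dichotomy for Uncrossing in Edge Augmentation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the $\F$-augmentation problem one seeks a cheapest edge set that covers every cut in a family $\F$. Williamson, Goemans, Mihail and Vazirani (STOC '93) gave a primal-dual 2-approximation for uncrossable families and asked whether it extends beyond them. Uncrossability is an \emph{uncrossing rule}: for overlapping $A,B\in\F$, it prescribes which of $A\cap B$, $A\cup B$, $A\setminus B$, $B\setminus A$ must lie in $\F$. We determine exactly which uncrossing rules lead to a constant factor.

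Our main technical result is that one corner can be enough. If $A\setminus B$ or $B\setminus A$ always lies in $\F$, then the primal-dual algorithm is a 5-approximation, with no assumption on unions or intersections. The factor is tight for this algorithm. Such families need not have the laminar witness families on which earlier analyses rest, and we replace these by a directed analogue.

We also show that general pliable families, where any two corners lie in $\F$, have integrality gap $\Omega(\log n)$. They admit no constant-factor approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.

It follows that there are exactly two weakest rules with a constant factor: the one-difference rule above and Nutov's semi-uncrossability.
\end{abstract}

\section{Introduction}

Many network design algorithms raise connectivity in rounds. Each round identifies a family of deficient cuts and buys one edge across each of them. The task in a round is the following.

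\begin{problem}[$\F$-augmentation]~\\
\textit{Input:} A graph $G=(V,E)$ on $n$ vertices, costs $c_e\ge0$, and a family $\F\subseteq 2^V\setminus\{\emptyset,V\}$.\\
\textit{Output:} A cheapest \emph{cover} of $\F$, that is, a set $J\subseteq E$ meeting $\delta(S)$ for every $S\in\F$.
\end{problem}

For arbitrary $\F$ this contains the hitting set problem, so a constant factor requires some structure. The usual source of structure is uncrossing. Two sets $A,B$ \textbf{overlap} if $A\cap B$, $A\setminus B$ and $B\setminus A$ are non-empty. Their \textbf{corners} are $A\cap B$, $A\cup B$ and the two \textbf{differences} $A\setminus B$, $B\setminus A$. Three classes of families are defined by what they require of every overlapping pair of members.
\begin{itemize}
\item \textbf{Uncrossable} \cite{WGMV}: the intersection and the union lie in $\F$, or both differences do.
\item \textbf{Semi-uncrossable} \cite{NutovSemi}: the intersection and one more corner lie in $\F$, or both differences do.
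\item \textbf{Pliable} \cite{BCGI}: at least two corners lie in $\F$.
\end{itemize}
Nested and disjoint pairs meet all three requirements automatically.

Williamson, Goemans, Mihail and Vazirani (WGMV) \cite{WGMV} gave a primal-dual 2-approximation for uncrossable families, and posed the extension to other families as an open problem. Bansal, Cheriyan, Grout and Ibrahimpur (BCGI) \cite{BCGI} obtained a constant factor for pliable families with an additional property $\gamma$. These include the \emph{small cuts} of a graph, meaning the cuts of capacity below a threshold. Nutov \cite{NutovSemi} extended the factor 2 to semi-uncrossable families.

For general pliable families, Bansal \cite{Bansal} proved the ratio $3+\rho$, where the crossing density $\rho$ can grow with $n$. BCGI had shown that the WGMV algorithm can lose a factor $\Omega(\sqrt n)$ on these families, but this says nothing about other algorithms. Bansal also showed that requiring a single unspecified corner brings back the hitting set problem. These results leave two questions. Does some algorithm achieve a constant factor for all pliable families? And which requirements on corners are enough for a constant factor? We answer both.

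\subsection{Contributions, Techniques and Comparison with Earlier Work}

\subsubsection{A Dichotomy}~

Write $\cap,\cup,\dl,\dr$ for the corners $A\cap B$, $A\cup B$, $A\setminus B$, $B\setminus A$. The \textbf{pattern} of a pair $A,B\in\F$ is the set of symbols whose corners lie in $\F$.

\begin{definition}[Uncrossing Rule]
An uncrossing rule is a non-empty collection $\R$ of subsets of $\{\cap,\cup,\dl,\dr\}$ that is closed under taking supersets and under exchanging $\dl$ with $\dr$. A family obeys $\R$ if the pattern of every overlapping pair of its members is in $\R$.
\end{definition}

The three classes above are given by uncrossing rules. So is the following one, which asks for just one corner.

\begin{definition}[Posimodular Family]
A family $\F$ is posimodular if, for all overlapping $A,B\in\F$, at least one of $A\setminus B$ and $B\setminus A$ lies in $\F$.
\end{definition}

The name comes from the posimodular inequality $f(A)+f(B)\ge f(A\setminus B)+f(B\setminus A)$. The sets on which such a function lies below a threshold form a posimodular family.

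\begin{theorem}\label{thm:dichotomy}
For every uncrossing rule $\R$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] All families obeying $\R$ are semi-uncrossable, or all of them are posimodular. The WGMV algorithm then finds a cover of cost at most $2$, respectively $5$, times the value of the cut LP.
\item[(b)] The cut LP has integrality gap $\Omega(\log n)$ on families obeying $\R$. Moreover, no polynomial-time algorithm achieves a constant factor on them unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.
\end{enumerate}
\end{theorem}

Thus, under this complexity assumption, whenever an uncrossing rule permits any constant-factor algorithm, the original algorithm of WGMV is one. The theorem concerns conditions on pairs of sets. Hypotheses of other kinds, such as property $\gamma$, are outside its scope. Two cases of the theorem are new, and we describe them next.

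\subsubsection{Posimodular Families}~

\begin{theorem}\label{thm:posi}
For every posimodular family, the WGMV algorithm finds a cover of cost at most $5$ times the value of the cut LP.
\end{theorem}

To our knowledge, no approximation guarantee specific to this class was known. Small cuts are a special case. For them, the analysis of the WGMV algorithm was improved from $16$ \cite{BCGI} through $6$ \cite{Bansal,NutovTight} to $5$ \cite{SBC}, and $5$ is tight \cite{NutovExample}; see \cite{NK} for the history. So Theorem~\ref{thm:posi} is tight for this algorithm. All those analyses use both the submodularity and the posimodularity of the cut function. Our theorem shows that submodularity is not needed.

The difficulty is that the standard analysis fails at its first step. A \textbf{witness} for an edge $e$ of a cover $J$ is a member of $\F$ whose cut meets $J$ exactly in $e$. The analyses cited above begin by choosing a laminar family of witnesses for a minimal cover. In a posimodular family there may be none.

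\begin{example}\label{ex:ring}
With indices modulo 3, take three disjoint edges $e_i=t_ih_i$. Let $\F$ consist of the sets $P_i=\{t_i,h_{i-1}\}$ and $W_i=P_i\cup\{t_{i-1}\}$. The overlapping pairs are $(W_i,W_{i-1})$ and $(W_i,P_{i-1})$, and each has $P_i$ as a difference. So $\F$ is posimodular. The only witness for $e_i$ is $W_i$, and these witnesses overlap pairwise.
\end{example}

If we direct $e_i$ from $t_i$ to $h_i$, however, then $e_i$ is the only edge \emph{leaving} $P_i$, and the sets $P_i$ are disjoint. We prove that such a structure always exists. Every minimal cover has an orientation with a laminar family of directed witnesses (Lemma~\ref{lem:laminar}). The orientation comes from a 2-SAT argument, and the sets are obtained by subtracting witnesses from one another in a suitable order. A token argument then bounds the degrees of the active sets.

\subsubsection{Small Cuts with Varying Thresholds}~

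Theorem~\ref{thm:posi} allows the threshold in small cut augmentation to depend on the set. Let $H$ be a capacitated graph on $V$ with cut function $u$. Let $g$ be a set function, given by a value oracle, with $g(A)\ge g(B)$ whenever $\emptyset\ne A\subseteq B$.

\begin{corollary}\label{cor:threshold}
There is a polynomial-time $5$-approximation for covering $\{S:\emptyset\ne S\subsetneq V,\ u(S)<g(S)\}$.
\end{corollary}

A constant $g$ gives small cuts, and an edgeless $H$ gives the downward-closed families of \cite{GW}. Another choice is $g(S)=k-\varphi(S)$, where $\varphi$ is any monotone measure of the resources available inside $S$. One can also cover just the small cuts $S$ with $|S|\le s$. Even this last family need not be pliable. On the path $a,b,c,d$ with capacities $1,2,1$, take $k=3$ and $s=2$. Then $\{a,b\}$ and $\{b,c\}$ are members, and their only corner in the family is $\{a\}$.

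\subsubsection{General Pliable Families}~

\begin{theorem}\label{thm:pliable}
The following hold for pliable families, even when the pattern of every overlapping pair contains $\cup$.
\begin{enumerate}
\item[(i)] For infinitely many $n$, the integrality gap of the cut LP is at least $\frac14\log_2n-\frac12$.
\item[(ii)] For some $c>0$, there is no polynomial-time $(c\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.
\end{enumerate}
\end{theorem}

So the dependence on $\rho$ in \cite{Bansal} cannot be removed by changing the algorithm. The new observation behind the theorem is that pliable families express the Priority Steiner Tree problem. Part (ii) then follows from the hardness theorem of Chuzhoy, Gupta, Naor and Sinha \cite{CGNS}. Part (i) is an explicit construction.

\begin{table}[H]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Corners required} & \textbf{previous} & \textbf{this paper}\\ \hline\hline
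one of the two differences & --- & 5\\ \hline
any two corners (pliable) & $3+\rho$ \cite{Bansal} & gap $\Omega(\log n)$, no constant factor\\ \hline
an arbitrary uncrossing rule & individual cases & complete classification\\ \hline
\end{tabular}
\medskip
\caption{Results on $\F$-augmentation. The hardness is conditional, as stated in Theorem~\ref{thm:pliable}.}
\end{table}

\subsection{Related Work}

The best published ratio for small cuts is $4.542$, due to Nutov and Koren \cite{NK}, who raise dual variables at different rates. It holds for strongly pliable families, which form a proper subclass of the posimodular ones. We do not improve that constant. For $\gamma$-pliable families the WGMV algorithm has ratio $7$ \cite{NutovTight}. Applications to capacitated network design and flexible graph connectivity appear in \cite{BCGI,Bansal,BCKS}.

Our count uses three properties known for strongly pliable families. They are the sparse crossing property introduced by Bansal \cite{Bansal}, property $\gamma^*$ of Simmons, Bansal and Cheriyan \cite{SBC}, and the nestedness lemma of Nutov and Koren \cite{NK}. Lemma~\ref{lem:cores} adapts their proofs so that only differences are used.

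Priority Steiner Tree has a logarithmic approximation, due to Charikar, Naor and Schieber \cite{CNS}. Our gap instance places terminals at geometrically decreasing scales, as in the online lower bound of Imase and Waxman \cite{IW}. For integrality gaps of the more general non-uniform buy-at-bulk problem, see \cite{GH}.

\section{Preliminaries}\label{sec:prelims}

We write $\delta_J(S)=\delta(S)\cap J$. An edge is \textbf{inside} $S$ if both its ends are in $S$. The cut LP and its dual are
\[
\min\Big\{\sum_e c_ex_e:\ x(\delta(S))\ge1\ \ \forall S\in\F,\ x\ge0\Big\},\qquad
\max\Big\{\sum_{S\in\F}y_S:\sum_{S:\,e\in\delta(S)}y_S\le c_e\ \ \forall e\in E,\ y\ge0\Big\}.
\]
For $D\subseteq E$, the \textbf{residual family} is $\F_D=\{S\in\F:\delta_D(S)=\emptyset\}$. An edge in the cut of a corner of $A,B$ lies in $\delta(A)\cup\delta(B)$. Hence residual families of a posimodular family are posimodular.

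The inclusion-minimal members of a family are its \textbf{cores}. As in all the work above, $\F$ is given by an oracle that returns the cores of $\F_D$. The families in our lower bounds have explicit polynomial-time oracles.

The WGMV algorithm starts from $D=\emptyset$ and $y=0$. While $\F_D\ne\emptyset$, it raises $y$ uniformly on the cores of $\F_D$, the active sets, until an edge covering one of them is tight. It adds this edge to $D$. Finally it scans $D$ in reverse order and discards each edge that is not needed.

\begin{theorem}[\cite{WGMV}]\label{thm:WGMV}
Suppose that $\sum_{C\in\C}|\delta_J(C)|\le\alpha|\C|$ whenever $\C$ is the set of cores of a residual family of $\F$ and $J$ is an inclusion-minimal cover of that family. Then the algorithm returns a cover of cost at most $\alpha$ times the LP value.
\end{theorem}

This holds for every family. Indeed, the surviving edges added in or after a given iteration form a minimal cover of the residual family of that iteration. Summing the hypothesis over the iterations, the output $F$ has cost $\sum_Sy_S|\delta_F(S)|\le\alpha\sum_Sy_S$.

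\subsection{Cores of a Posimodular Family}

A set $S$ \textbf{splits} a core $C$ if it meets $C$ without containing it.

\begin{lemma}\label{lem:cores}
Let $\F$ be posimodular and let $S\in\F$.
\begin{enumerate}
\item[(i)] The cores are pairwise disjoint. If $S$ splits a core $C$, then $S\setminus C\in\F$.
\item[(ii)] Two members of $\F$ that contain exactly the same cores are nested.
\item[(iii)] $S$ splits at most one core.
\item[(iv)] Let $B_1,\dots,B_m\in\F$ be disjoint subsets of $S$, and suppose that $S$ and every $B_i$ split the core $C$. Then $S\setminus(C\cup B_1\cup\dots\cup B_m)$ is empty or lies in $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S$ splits $C$, then the two overlap, and $C\setminus S\notin\F$. Both facts follow from the minimality of $C$. So $S\setminus C\in\F$. In particular $S$ is not a core.

(ii) The two members intersect. If they overlapped, one of their differences would lie in $\F$. It would contain a core that lies in only one of them.

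(iii) If $S$ split distinct cores $C$ and $C'$, then $S\setminus C$ and $S\setminus C'$ would contradict (ii).

(iv) Assume the set is non-empty. Start with $Z=S\setminus C\in\F$ and remove $B_1,\dots,B_m$ in turn. When $B_i$ is removed, it overlaps $Z$, and $B_i\setminus Z=B_i\cap C$ is a proper subset of a core. Hence $Z\setminus B_i\in\F$. \qed
\end{proof}

\section{Directed Witness Sets}\label{sec:witness}

In this section $\F$ is posimodular and $J$ is an inclusion-minimal cover of $\F$, so every edge of $J$ has a witness. A directed edge \textbf{leaves} $S$ if its tail is in $S$ and its head is not. It \textbf{enters} $S$ in the opposite case.

\begin{lemma}\label{lem:laminar}
There are an orientation of $J$ and a laminar family $\Lam=\{S_e:e\in J\}\subseteq\F$ such that:
\begin{enumerate}
\item[(i)] $e$ leaves $S_e$, and no other edge of $J$ leaves $S_e$;
\item[(ii)] if $S_e\subsetneq S_f$, then every edge of $J$ with an end in $S_e$ is inside $S_f$.
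\end{enumerate}
\end{lemma}

\subsection{Choosing the Orientation}

An \emph{arc} is an edge of $J$ with a direction, and $\bar a$ is the reverse of the arc $a$. A witness for $a$ is a witness for its edge that contains the tail of $a$. Call $a$ \textbf{available} if it has a witness. At least one arc of each edge is available.

Any two witnesses for $a$ intersect. Their differences are not covered by $J$, and so are not in $\F$. The two witnesses are therefore nested. Let $W_a$ be the smallest witness for $a$.

Two available arcs $a,b$ \textbf{conflict} if $a$ is inside $W_b$ and $b$ is inside $W_a$. Conflicting arcs belong to different edges.

\begin{lemma}\label{lem:orient}
One can choose an available arc for every edge of $J$ so that no two chosen arcs conflict.
\end{lemma}

\begin{proof}
Form the implication digraph of this 2-SAT instance \cite{APT}. Its nodes are the arcs. A conflict $\{a,b\}$ gives the implications $a\Rightarrow\bar b$ and $b\Rightarrow\bar a$. An unavailable arc $a$ gives the \emph{unit} implication $a\Rightarrow\bar a$. Together with any $x\Rightarrow y$, the digraph contains its \emph{mirror} $\bar y\Rightarrow\bar x$.

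Call an implication $x\Rightarrow y$ that comes from a conflict \emph{descending} if $y$ is available and $W_y\subsetneq W_x$. Every conflict $\{a,b\}$ gives at least one descending implication. To see this, note that $W_a$ and $W_b$ overlap, so we may assume $W_a\setminus W_b\in\F$. This set contains the head of $b$, but neither the tail of $b$ nor an end of $a$. It is therefore a witness for $\bar b$, and $W_{\bar b}\subsetneq W_a$.

We claim that the digraph is acyclic. Otherwise take a shortest directed cycle. Passing to its mirror image if necessary, we may assume that it has a unit or descending implication. Let $x\Rightarrow y$ be any such implication on the cycle, and let $y\Rightarrow z$ be the next one. The arc $y$ is available, so $y\Rightarrow z$ comes from a conflict $\{y,\bar z\}$.

Suppose that $y\Rightarrow z$ is not descending. Then its mirror is, so $\bar y$ is available and $W_{\bar y}\subsetneq W_{\bar z}$. As $\bar y$ is available, $x\Rightarrow y$ is not a unit implication. So it is descending and comes from the conflict $\{x,\bar y\}$. Now $x$ is inside $W_{\bar y}\subseteq W_{\bar z}$, and $\bar z$ is inside $W_y\subseteq W_x$. Thus $x$ and $\bar z$ conflict. This gives an implication $x\Rightarrow z$ with $x\ne z$, which shortens the cycle, a contradiction.

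So $y\Rightarrow z$ is descending. Continuing around the cycle, all its implications are descending. This is impossible, and the claim follows.

Take a topological order, and for each edge choose the later of its two arcs. An unavailable arc precedes its reverse and is not chosen. If two chosen arcs $a,b$ conflicted, the order would have $a<\bar b<b<\bar a<a$. \qed
\end{proof}

Fix this orientation, and write $W_e$ for the smallest witness of the chosen arc of $e$. Write $e\prec f$ if $e$ is inside $W_f$. Call $e,f$ \textbf{related} if $e\prec f$ or $f\prec e$. As Example~\ref{ex:ring} shows, $\prec$ may have cycles. It does have three useful properties.
\begin{enumerate}
\item[(W1)] We never have both $e\prec f$ and $f\prec e$.
\item[(W2)] No set $Y\subsetneq W_e$ with $\delta_J(Y)\subseteq\{e\}$ lies in $\F$.
\item[(W3)] If $e\ne f$ and $W_e\cap W_f\ne\emptyset$, then $e$ and $f$ are related.
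\end{enumerate}
Property (W1) is Lemma~\ref{lem:orient}. For (W2), a member of $\F$ is covered by $J$, so $Y$ would be a smaller witness for the same arc. For (W3), suppose that $e,f$ are unrelated. Then neither has an end in the witness of the other. If the witnesses intersect, they overlap, and (W2) excludes both differences from $\F$. This contradicts posimodularity.

\subsection{Subtracting Witnesses}

Posimodularity does not say which of the two differences lies in $\F$. The next lemma identifies it in the situation that we need.

\begin{lemma}\label{lem:subtract}
Let $Z\in\F$ overlap $W_h$, and let $I$ be the set of edges of $\delta_J(Z)$ that are inside $W_h$. Suppose that the edges of $I$ are pairwise unrelated, and that every $g\in I$ enters $Z$ and has $W_g\not\subseteq W_h$. Then $Z\setminus W_h\in\F$.
\end{lemma}

\begin{proof}
Otherwise $W_h\setminus Z\in\F$. Every edge other than $h$ with an end in $W_h$ is inside $W_h$, so $\delta_J(W_h\setminus Z)\subseteq I\cup\{h\}$. Choose an inclusion-minimal $Y\in\F$ with
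\[
Y\subseteq W_h\setminus Z\qquad\text{and}\qquad\delta_J(Y)\subseteq I\cup\{h\}.
\]
Since $Y\subsetneq W_h$, property (W2) gives an edge $g\in I\cap\delta_J(Y)$. Its head is in $Z$, so its tail is in $Y\cap W_g$.

No other edge of $I\cup\{h\}$ has an end in $W_g$. For edges of $I$ this holds because they are unrelated to $g$. For $h$ it follows from $g\prec h$ and (W1). Therefore
\[
\delta_J(W_g\cap Y)\subseteq\{g\}\qquad\text{and}\qquad\delta_J(W_g\setminus Y)\subseteq\{g\}.
\]
Both of these vertex sets are non-empty, the second because $W_g\not\subseteq W_h$. So both are proper subsets of $W_g$, and by (W2) neither lies in $\F$.

In particular $Y\ne W_g\cap Y$. Thus $Y$ overlaps $W_g$, and posimodularity gives $Y\setminus W_g\in\F$. As $\delta_J(Y\setminus W_g)\subseteq I\cup\{h\}$, this contradicts the minimality of $Y$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:laminar}}

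We construct each set $S_f$ separately, using the fixed witnesses $W_h$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textit{Construction of $S_f$}\\
Start with $Z=W_f$. Call an edge $h\prec f$ \emph{eligible} if $W_h$ meets $Z$ and is not contained in $Z$. While there is an eligible edge, choose one with $|W_h|$ largest and replace $Z$ by $Z\setminus W_h$. Let $S_f$ be the final set $Z$.}}
\medskip

By (W1), no subtracted witness contains the tail of $f$. So $f$ leaves $Z$ throughout. Any other edge $g\in\delta_J(Z)$ is one whose witness has been subtracted. Its tail has been removed, so $g$ enters $Z$. This proves (i).

We check that $Z$ stays in $\F$. Suppose that $h$ is chosen. Then $Z$ overlaps $W_h$, because the tail of $f$ is in $Z\setminus W_h$. Let $I$ be as in Lemma~\ref{lem:subtract}. Since $f\notin I$, every $g\in I$ was chosen earlier and enters $Z$. Its head is in $Z$, so $g$ is inside no subtracted witness. Hence the edges of $I$ are pairwise unrelated. Finally, suppose that $W_g\subseteq W_h$ for some $g\in I$. The inclusion is strict, and $h$ was eligible when $g$ was chosen. This contradicts the choice of $g$. Lemma~\ref{lem:subtract} now gives $Z\setminus W_h\in\F$.

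Let $e\ne f$ and suppose that $S_e\cap S_f\ne\emptyset$. By (W3) we may assume $e\prec f$. The set $W_e\supseteq S_e$ meets $S_f$, and $e$ is not eligible when the construction of $S_f$ ends. Hence
\[
S_e\subseteq W_e\subseteq S_f.
\]
So $\Lam$ is laminar, and its members are distinct by (i). An edge other than $e$ with an end in $S_e$ is inside $W_e$, and so inside $S_f$. The edge $e$ has its tail in $S_f$ and does not leave $S_f$. This proves (ii). \qed

\section{Posimodular Families}\label{sec:posi}

Let $\F$ be posimodular with cores $\C$, and let $J$ be a minimal cover of $\F$. Fix the orientation and the family $\Lam$ of Lemma~\ref{lem:laminar}. The \textbf{weight} $w(e)$ of an edge is the number of cores $C$ with $e\in\delta(C)$. Since the cores are disjoint, $w(e)\le2$.

We give five tokens to every core, and each edge uses up $w(e)$ tokens. The \textbf{surplus} of $S\in\Lam$ is
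\[
\tau(S)=5\,|\{C\in\C:C\subseteq S\}|-\sum_{e:\,S_e\subseteq S}w(e).
\]
If $S=S_e$ splits a core $C$, then $C$ is unique by Lemma~\ref{lem:cores}(iii). In this case define
\[
\beta(S)=\begin{cases}
2&\text{if the head of $e$ is in $C$,}\\
1&\text{if the head of $e$ is in no core,}\\
0&\text{if the head of $e$ is in a core other than $C$.}
\end{cases}
\]
A member of $\Lam$ \textbf{owns} a core if it is the smallest member of $\Lam$ containing that core.

\begin{lemma}\label{lem:tokens}
Let $S\in\Lam$.
\begin{enumerate}
\item[(i)] If $S$ owns a core, or if $S$ splits no core, then $\tau(S)\ge3$.
\item[(ii)] If $S$ splits a core, then $\tau(S)\ge\beta(S)$.
\end{enumerate}
In particular, $\tau(S)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $T_1\subsetneq\dots\subsetneq T_p=S$ be the members of $\Lam$ that are subsets of $S$ and contain the same cores as $S$. Let $e_i$ be the edge leaving $T_i$. By laminarity, every other member contained in $S$ is a proper subset of $T_1$. Call the maximal ones the \emph{children}.

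Let $\Sigma$ be the total surplus of the children, which is non-negative by induction. Let $q$ be the number of cores owned by $T_1$, and put $\omega=\sum_{i=1}^pw(e_i)$. Then
\begin{equation}\label{eq:rec}
\tau(S)=\Sigma+5q-\omega.
\end{equation}
We make two observations.

\smallskip
(O1) By Lemma~\ref{lem:laminar}(i), the tail of $e_1$ lies in $T_1$ but in no child. For $i<p$, the head of $e_i$ and the tail of $e_{i+1}$ lie in $T_{i+1}\setminus T_i$. A core meeting $S\setminus T_1$ is split by $S$. A core containing the tail of $e_1$ is owned by $T_1$ or split by $S$.

\smallskip
(O2) If $q=0$, there are at least two children. Moreover, a core split by a child is contained in no child. So when $q=0$ it is not contained in $T_1$, and it is split by both $T_1$ and $S$.

\smallskip
We first prove (i). If $S$ owns a core, then $p=1$, $q\ge1$ and $\omega\le2$, so $\tau(S)\ge3$. Suppose instead that $S$ splits no core. By (O1), only the tail of $e_1$ and the head of $e_p$ can lie in cores, and $\omega\le\min(q,1)+1$. If $q\ge1$, then $\tau(S)\ge3$. If $q=0$, then (O2) and induction give $\Sigma\ge6$, so $\tau(S)\ge5$.

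For (ii), let $S$ split $C$, and let $j$ be the first index such that $T_j$ meets $C$. The set $S\setminus C$ lies in $\F$ and contains the same cores as $T_j$. The two are nested by Lemma~\ref{lem:cores}(ii), so $S\setminus C\subseteq T_j$. In other words,
\begin{equation}\label{eq:layers}
S\setminus T_j\subseteq C.
\end{equation}
If the tail of $e_i$ is in $C$ and $i<p$, then $i\ge j$, and its head is in $C$ by \eqref{eq:layers}. So among $e_1,\dots,e_p$, only $e_p$ can leave $C$. If $e_i$ enters $C$, then its head forces $i\ge j-1$, and its tail forces $i\le j$ by \eqref{eq:layers}. So the number $\mu$ of these edges that enter $C$ is at most $2$, and it is at most $1$ when $j=1$.

By (O1), the weight $\omega$ has three parts. The edges entering $C$ contribute $\mu$ at $C$. The tail of $e_1$ contributes at most $\min(q,1)$ at an owned core. The edge $e_p$ contributes at most $2-\beta(S)$ by leaving $C$ or by having its head in another core. By \eqref{eq:rec}, it is enough to show that
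\begin{equation}\label{eq:goal}
\Sigma+5q-\min(q,1)\ \ge\ \mu+2.
\end{equation}
If $q\ge1$, the left side is at least $4$, and we are done. So let $q=0$. By (O2), a child that splits a core splits $C$, and then $j=1$.

\smallskip
\textit{Case 1: No child splits $C$.} Then $\Sigma\ge6$ and $\mu\le2$.

\smallskip
\textit{Case 2: Some child splits $C$ and some child does not.} Then $\Sigma\ge3$ and $\mu\le1$.

\smallskip
\textit{Case 3: Every child splits $C$.} By Lemma~\ref{lem:cores}(iv), the part of $T_1$ outside $C$ and the children is empty or lies in $\F$. In the latter event $T_1$ would own a core. So this part is empty, the tail of $e_1$ is in $C$, and $\mu=0$. It remains to show that $\Sigma\ge2$.

This is clear if $\beta(B)\ge1$ for every child $B$. Otherwise the edge $e$ leaving some child $B$ has its head in a core $C'\ne C$. This head is in $T_1$, and $T_1$ splits only $C$, so $C'\subseteq T_1$. As $q=0$, the core $C'$ is contained in a child $B'\ne B$. Thus $e$ enters $B'$. By Lemma~\ref{lem:laminar}(ii), the head of $e$ lies in no member properly contained in $B'$. Hence $B'$ owns $C'$, and induction gives $\Sigma\ge\tau(B')\ge3$.

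\smallskip
So \eqref{eq:goal} holds in every case. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:posi}}

The maximal members of $\Lam$ are disjoint and have non-negative surplus. Summing over them gives
\[
\sum_{C\in\C}|\delta_J(C)|=\sum_{e\in J}w(e)\le5|\C|.
\]
This holds for every posimodular family and every minimal cover of it. In particular it holds for all residual families, and Theorem~\ref{thm:WGMV} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:threshold}}

For overlapping members $A,B$ of the family,
\[
u(A\setminus B)+u(B\setminus A)\le u(A)+u(B)<g(A)+g(B)\le g(A\setminus B)+g(B\setminus A).
\]
So the family is posimodular, and it remains to supply the oracle.

Given $D$, contract the components of $(V,D)$ in $H$. In the contracted graph, let $S$ be a core and let $\emptyset\ne Y\subsetneq S$. Then $u(Y)\ge g(Y)\ge g(S)>u(S)$. So $S$ is an \emph{extreme set}: all its non-empty proper subsets have larger cuts. The extreme sets of a capacitated graph form a laminar family that can be computed in polynomial time \cite{NI}. The cores are the minimal extreme sets $S$ with $u(S)<g(S)$. \qed

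\section{General Pliable Families}\label{sec:pliable}

Fix a root $r\in V$, a set of terminals, and a set of \emph{free edges} on $V$ that is separate from $E$. Give each terminal and each free edge a positive integer \emph{level}. Let $E_s$ be the set of free edges of level at most $s$. The associated \textbf{priority family} is
\[
\F=\{S\subseteq V\setminus\{r\}:\ \text{for some $s$, $S$ contains a terminal of level $s$ and }\delta_{E_s}(S)=\emptyset\}.
\]

\begin{lemma}\label{lem:priority}
For any two members of a priority family, their union and at least one further corner are members. A set $J\subseteq E$ is a cover if and only if, for every $s$, each terminal of level $s$ is connected to $r$ in $J\cup E_s$. The family has a polynomial-time oracle.
\end{lemma}

\begin{proof}
Let $A$ be a member because of a terminal $t$ of level $s$. Let $B$ be a member because of a terminal of level $s'$, where without loss of generality $s'\ge s$. No edge of $E_s$ lies in $\delta(A)\cup\delta(B)$. Hence every corner containing $t$ is a member. These corners are $A\cup B$ and one of $A\cap B$, $A\setminus B$.

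For a terminal of level $s$, consider its component in $J\cup E_s$. If this component avoids $r$, it lies in $\F_J$. Conversely, every member of $\F_J$ contains such a component. This proves the description of covers. It also shows that the cores of $\F_J$ are the minimal components of this kind. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:pliable}(i)}

Fix $L\ge1$. For each string $z\in\{0,1\}^L$, take a separate path with vertices at positions $0,1,\dots,2^L$. Call it \emph{track} $z$. The edges of the tracks form $E$, and each has cost 1.

Add a root $r$. For each $s\in\{1,\dots,L\}$ and $v\in\{0,1\}^s$, add a terminal $t_v$ of level $s$. On every track whose name has prefix $v$, add free edges of level $s$ as follows. For $0\le i\le2^s$, join position $i\cdot2^{L-s}$ to $t_v$ if $i$ is odd, and to $r$ if $i$ is even. There are $n\le4^{L+1}$ vertices. Let $\F$ be the resulting priority family.

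\smallskip
\textit{A fractional solution.} Put $x_e=2^{-L}$ for all $e\in E$, at total cost $2^L$. Suppose that $S$ is a member because of the terminal $t_v$ of level $s$. On each of the $2^{L-s}$ tracks with prefix $v$, the set $S$ contains the odd multiples of $2^{L-s}$ and avoids the even ones. So $\delta(S)$ has at least $2^s$ edges on each of these tracks, and $x(\delta(S))\ge1$.

\smallskip
\textit{Integral solutions.} Let $J$ be a cover, with $m_z$ edges on track $z$. For a terminal $t_v$ of level $s$, take a simple path from $t_v$ to $r$ in $J\cup E_s$. Its first edge leads to an odd multiple of $2^{L-s}$ on a track with prefix $v$. This position has no other edge of $E_s$, and $E_s$ touches the track only at multiples of $2^{L-s}$. So the path continues along at least $2^{L-s}$ edges of the track. Let $t_v$ charge $2^{L-s}$ to this track.

Track $z$ receives at most one charge per level. Its charges are distinct powers of two, each at most $m_z$, so they sum to at most $2m_z$. Each level charges $2^L$ in total. Therefore $2|J|\ge L\,2^L$, and the integrality gap is at least $L/2\ge\frac14\log_2n-\frac12$. \qed

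\subsection{Proof of Theorem \ref{thm:pliable}(ii)}

In Priority Steiner Tree we are given a rooted graph with edge costs, in which edges and terminals have levels. Level 1 is the highest priority. A path from a terminal of level $s$ to the root is \emph{legal} if its edges have level at most $s$. The goal is a cheapest tree containing a legal path for every terminal.

\begin{theorem}[\cite{CGNS}]\label{thm:CGNS}
For some $c'>0$, Priority Steiner Tree has no polynomial-time $(c'\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log\log n)})$.
\end{theorem}

Any edge set with a legal path for every terminal contains a feasible tree. To find one, process the terminals by increasing level, and follow each legal path until it meets the tree built so far.

Given an instance, subdivide each edge $ab$ by a new vertex $m$. Put $am$ in $E$, with the cost of $ab$. Make $mb$ a free edge, with the level of $ab$. By Lemma~\ref{lem:priority}, the covers of the resulting priority family correspond, at equal cost, to the edge sets with a legal path for every terminal. The size grows only polynomially, so Theorem~\ref{thm:CGNS} gives the result. \qed

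\section{The Dichotomy}\label{sec:dichotomy}

We need one more hard class. The reduction below is the one indicated in \cite[Appendix~B]{Bansal}.

\begin{lemma}\label{lem:intersection}
On families closed under intersection, the cut LP has integrality gap $\Omega(\log n)$, and there is no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$.
\end{lemma}

\begin{proof}
Given a hitting set instance on a universe $U$, let $G$ consist of disjoint unit-cost edges $a_ib_i$ for $i\in U$. For each non-empty union $T$ of sets to be hit, put $V\setminus\{a_i:i\in T\}$ in $\F$. This family is closed under intersection. Its integral and fractional covers are those of the hitting set instance. A non-empty residual family has one core, given by the union of all sets not yet hit. Hardness therefore follows from that of set cover \cite{LY}.

For the gap, take the standard instance in which $U$ is the set of non-zero vectors of $\mathbb{F}_2^d$. The sets to be hit are $\{z:\langle y,z\rangle=1\}$ for $y\ne0$. Each has $2^{d-1}$ elements, so the LP value is at most 2. Fewer than $d$ vectors are all orthogonal to some $y\ne0$, so a hitting set has at least $d$ elements. \qed
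\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}

Statements (a) and (b) make incompatible claims about the integrality gap, so at most one holds. We distinguish four cases.

\smallskip
\textit{Case 1: $\{\cap,\cup\}\notin\R$.} Then no subset of $\{\cap,\cup\}$ is in $\R$. Every pattern in $\R$ contains a difference, so every family obeying $\R$ is posimodular. Theorem~\ref{thm:posi} gives (a).

\smallskip
\textit{Case 2: $\{\cap\}\in\R$.} Families closed under intersection obey $\R$. Lemma~\ref{lem:intersection} gives (b).

\smallskip
\textit{Case 3: $\{\cap,\cup\}\in\R$ and $\{\cup,\dl\}\in\R$.} Then also $\{\cup,\dr\}\in\R$, and priority families obey $\R$ by Lemma~\ref{lem:priority}. Theorem~\ref{thm:pliable} gives (b).

\smallskip
\textit{Case 4: None of the above.} Then $\R$ contains neither $\{\cap\}$ nor any subset of $\{\cup,\dl\}$ or of $\{\cup,\dr\}$. So a pattern in $\R$ that contains $\cap$ contains a second symbol, and a pattern in $\R$ without $\cap$ contains both differences. Every family obeying $\R$ is therefore semi-uncrossable. For such families Nutov \cite{NutovSemi} proved that the WGMV algorithm returns a cover of cost at most twice the LP value. This gives (a). \qed

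\end{document}
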